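\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inte}{\mathrm{int}\,}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Scaling of super persistent transients in noisy master-slave
configurations, with bounds for Colpitts oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slave driven by a chaotic master can take a super persistent time to
synchronise. We determine the logarithm of the lifetime of such a transient,
with its leading constant, near an unstable-unstable pair bifurcation in the
presence of Gaussian noise of amplitude $A$. The law is uniform in $A$ and in the
distance to the bifurcation, and holds for slaves of any finite dimension. At the
bifurcation the logarithm of the lifetime grows as $A^{-1/2}$. This corrects the
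accepted $A^{-2/3}$ law, which we show to fail on the standard example. For two
coupled Colpitts oscillators we also prove that noise removes any divergence of
the mean synchronisation time with the coupling, and that noise above the
synchronisation tolerance makes this time exponentially long.
\end{abstract}

\hspace{4pc}{\small {\it Keywords}: super persistent transient, noise,
master-slave, Colpitts}

\maketitle

\section{Introduction}

One chaotic oscillator can be made to follow another by means of a single
transmitted signal \cite{pecora}. This master-slave arrangement underlies schemes
for communication with chaos, for which the Colpitts oscillator is a convenient
circuit \cite{kennedy,maggio}. In such schemes the time that the slave takes to
lock matters as much as the stability of the locked state.

Bonetti and collaborators \cite{bonetti} reported from simulations that this time
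is super persistent for two Colpitts oscillators. They described its mean by
$\ln\tau_M\sim\beta(\varepsilon-\varepsilon_c)^{-\gamma}$, where $\varepsilon$ is
the coupling, with a fitted $\gamma=1$, and found that noise makes it longer. The
standard mechanism for such transients is the unstable-unstable pair bifurcation
of Grebogi, Ott and Yorke \cite{goy83,goy85}. A periodic orbit of a chaotic
attractor merges with one on the basin boundary and leaves a narrow channel, which
gives $\gamma=1/2$. The same mechanism occurs in phase synchronisation
\cite{pikovsky,andrade}.

The theory with noise is due to Do and Lai \cite{do03,do04,do05}; see also the
monograph \cite{laitel}. They estimate the lifetime as $\exp(\lambda\bar n)$, where
$\lambda$ is the instability exponent and $\bar n$ the mean time needed to cross the
noisy channel. For a quadratic channel and noise amplitude $A$, this gives
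$\ln\tau_M\propto A^{-2/3}$ at the bifurcation and a double exponential law before
it. They also observed that noise shortens an existing transient. We know of no
proof or later correction of these laws.

In this article we prove a different law (Theorem \ref{main}). A crossing of
duration $n$ requires the master to stay near a periodic orbit for $n$ iterates,
which has probability about $e^{-\lambda n}$. The escape rate is therefore the
average of $e^{-\lambda n}$, which is dominated by rare fast crossings and is much
larger than $e^{-\lambda\bar n}$. For a one-dimensional diffusion without chaotic
driving, transit times were studied in \cite{giacomin}, and fast crossings were
computed by WKB methods in \cite{krapivsky,meerson}. Our action is of that WKB
type. What we add is a proof that it gives the lifetime of the full driven system,
uniformly across the bifurcation.

We verify the hypotheses of Theorem \ref{main} for two explicit systems. We do not
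verify them for the Colpitts attractor, so for that circuit the theorem is
conditional. Theorem \ref{colp} gives bounds for the circuit that hold for every
bounded master trajectory, at the parameter values of \cite{bonetti}.

Section 2 presents the circuit and the class of systems considered. Section 3
shows that every escape must cross the channel. Section 4 contains the two
theorems, and section 5 our conclusions. Throughout, $c$ and $C$ are positive
constants that may change from line to line.

\section{Colpitts oscillator}

For equal capacitors, the dimensionless master of \cite{bonetti} is
\begin{eqnarray}
\dot x_1&=&\kappa[-\alpha(e^{-x_2}-1)+x_3],\nonumber\\
\dot x_2&=&\kappa[(1-\alpha)(e^{-x_2}-1)+x_3],\label{master}\\
\dot x_3&=&-(x_1+x_2)/(2\kappa)-x_3/Q,\nonumber
\end{eqnarray}
with $\kappa=2g/Q$. The slave $y=(y_1,y_2,y_3)$ obeys the same first and third
equations, and
\begin{equation}
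dy_2=\{\kappa[(1-\alpha)(e^{-y_2}-1)+y_3]+\varepsilon(x_2-y_2)\}\,dt+A\,dW,
\label{slave}
\end{equation}
where $W$ is a standard Brownian motion. The values used in \cite{bonetti} are
$Q=1.77$, $\alpha=0.996$, $g=2.863$ and $0<\varepsilon\le1$.

Suppose that the attractor of the master has a cross-section $X$, with a
continuous return map $T$ and a Lipschitz return time. Sampling at the returns
gives a system of the form
\begin{equation}
x_{n+1}=Tx_n,\qquad y_{n+1}=F(x_n,y_n,p,A\xi_n),\qquad p=\varepsilon-\varepsilon_c .
\label{skew}
\end{equation}
Here $\xi_n$ is the piece of Brownian path used between two returns, extended to a
fixed time interval and viewed in the separable (little) H\"older space of exponent
$1/3$. Subtracting $AW$ from $y_2$ turns (\ref{slave}) into an ordinary differential
equation. Hence $F$ is smooth in its last three arguments and H\"older in $x$.

We study (\ref{skew}) in general. The space $X$ is compact and metric,
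$y\in\mathbb{R}^d$, and $T$ and $F$ are continuous. The $\xi_n$ are independent,
identically distributed, centred Gaussian vectors in a separable Banach space.
We write $z=(x,y)$ and $\Phi(z)=(Tx,F(x,y,0,0))$.

\section{Chaos synchronisation}

We first state what we mean by an unstable-unstable pair bifurcation of a
non-synchronised state.

\medskip\noindent{\bf (H1) Chaotic master.} The map $T$ preserves a probability
$\mu$ and has a fixed point $x_*$ with a closed neighbourhood $U$. Put
$V_n=\{x:T^jx\in U,\ 0\le j\le n\}$. There are $\theta\in(0,1)$ and $\lambda>0$
such that $\dist(T^jx,x_*)\le C(\theta^j+\theta^{n-j})$ for $x\in V_n$ and
$0\le j\le n$, and
\[
\mu(V_n)\le e^{-\lambda n+o(n)},\qquad
H_n:=\int\min\{j\ge1:T^jx\in V_n\}\,d\mu\le e^{\lambda n+o(n)} .
\]

\noindent{\bf (H2) Saddle-node of the slave.} The map $F_*=F(x_*,\cdot,\cdot,\cdot)$
is $C^3$ near $(y_*,0,0)$, and $F_*(y_*,0,0)=y_*$. For some $\nu>0$ we have
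$|F-F_*|\le C\,\dist(x,x_*)^\nu$ near $(x_*,y_*,0,0)$. The matrix $\partial_yF_*$
at $(y_*,0,0)$ has a simple eigenvalue $1$, and its other eigenvalues lie inside the
unit circle. The right and left eigenvectors $\varphi,\psi$, with $\psi\varphi=1$,
satisfy
\[
a=\frac12\psi\,\partial_y^2F_*(\varphi,\varphi)>0,\quad
b=\psi\,\partial_pF_*>0,\quad
D=\mathrm{Var}(\psi\,\partial_\omega F_*\,\xi_0)>0,
\]
where $\omega$ is the noise argument of $F$.

\medskip\noindent{\bf (H3) First contact.} There is a compact set $K$, with
$z_*=(x_*,y_*)$ on its boundary, such that $\Phi(K\setminus\{z_*\})\subset\inte K$.
No orbit of $\Phi$ starting in $\inte K$ converges exponentially to $z_*$. Every
backward orbit that converges exponentially to $z_*$ lies in $K$.

\medskip\noindent{\bf (H4) Open exit.} There is a compact set $G$ with
$K\subset\inte G$ in which the only bi-infinite orbit of $\Phi$ with $x\equiv x_*$
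is $z_*$.

\medskip
Hypothesis (H3) is the picture of \cite{goy85}: the strong unstable set of $z_*$
belongs to the trapping region, while its strong stable set avoids the interior.
We draw $x_0$ from $\mu$, and take $z_0$ independent of the noise and in a fixed
compact set $K_0\subset\inte K$. The lifetime of the non-synchronised state is
$\tau=\min\{n:z_n\notin G\}$, and $\tau_M=\E\tau$.

Hypothesis (H1) holds for smooth expanding maps and mixing Axiom A attractors with
their natural measures, $e^\lambda$ being the unstable Jacobian at $x_*$. Indeed, by
the Gibbs property \cite{bowen}, $\mu(V_n)\le Ce^{-\lambda n}$, and $V_n$ contains a
cylinder of length $n+O(1)$ that follows any given past with probability at least
$ce^{-\lambda n}$.

For the Colpitts slave, $D>0$ is automatic although only $y_2$ is noisy. Let
$\psi(t)$ be the periodic solution of the adjoint variational equation. Then
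$D=\int\psi_2^2\,dt$ over one period. If $\psi_2\equiv0$, the adjoint equation gives
$\psi_3=2\kappa\dot\psi_1$ and $\ddot\psi_1-\dot\psi_1/Q+\psi_1/2=0$, which has no
non-zero periodic solution.

We use the notation
\[
P=bp,\quad \sigma=A\sqrt D,\quad f(u)=P+au^2,\quad
\rho=(|P|+\sigma)^{1/2},\quad \delta=\rho^{4/3}.
\]
The variables $\zeta_n=D^{-1/2}\psi\,\partial_\omega F_*\,\xi_n$ are independent and
standard normal. A step is {\it quiet} if $\|A\xi_n\|\le\delta$. Write
$y=y_*+u\varphi+w$ with $\psi w=0$, and choose a norm in which $\partial_yF_*$
contracts $w$ by a factor $\theta_0<1$. Let $B\subset G$ be the box
$\dist(x,x_*),|u|,|w|\le r$, where $r$ is small and fixed.

\begin{lemma}\label{red}
After increasing $\theta<1$, the following holds for small $\rho$. Let
$z_0,\dots,z_n$ be an orbit segment in $B$ with quiet steps, and put
$g_j=\theta^j+\theta^{n-j}$. Then $|w_j|\le C(u_j^2+\delta+g_j)$ and
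\begin{equation}
\fl u_{j+1}=u_j+f(u_j)+\sigma\zeta_j+R_j,\qquad
|R_j|\le C(|u_j|^3+\delta|u_j|+\delta^2+g_j).\label{scalar}
\end{equation}
The constants remain valid when $r$ is decreased.
\end{lemma}

\begin{proof}
Let $\theta_1=(1+\theta_0)/2$. Take $\theta>\theta_1$ so close to $1$ that
$\dist(x_j,x_*)^\nu\le Cg_j$. By Taylor's formula, both $|u_{j+1}-u_j|$ and
$|w_{j+1}|-\theta_0|w_j|$ are at most $C_0(u_j^2+r|w_j|+\delta+g_j)$. Put
$M=2C_0/(1-\theta_1)$, and take $r$ with $2Mr\le1$ and
$2C_0r\le\theta_1-\theta_0$. Since $u_{j+1}^2\ge u_j^2-2r|u_{j+1}-u_j|$,
\[
|w_{j+1}|-Mu_{j+1}^2\le\theta_1(|w_j|-Mu_j^2)+2C_0(\delta+g_j).
\]
Iteration gives the bound on $w_j$. Expanding to one more order,
\[
|R_j|\le C[\,|u_j|^3+|u_j||w_j|+|w_j|^2+\delta(|u_j|+|w_j|)+\delta^2+g_j],
\]
and inserting the bound on $w_j$ gives (\ref{scalar}).
\end{proof}

Put $m=\lceil3\ln\rho/\ln\theta\rceil$. For $m\le j\le n-m$ we have
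$g_j\le2\rho^3$, so there the term $g_j$ can be dropped from (\ref{scalar}). Near
the ends of a segment, however, the master may push the slave by much more than
the length $\rho$ of the channel. The next lemma shows that this gives no shortcut.

\begin{lemma}\label{cross}
Fix $L>0$ and let $\rho$ be small. If $\tau<\infty$ and all steps up to time $\tau$
are quiet, there is a segment $z_i,\dots,z_{i+n}$ in $B$, with $i+n<\tau$ and $n>2m$,
such that $u_{i+m}<-L\rho$ and $u_{i+n-m}>L\rho$.
\end{lemma}

\begin{proof}
By (H3) and compactness, quiet steps send $K\setminus\inte B$ into a fixed compact
set $K_1$ with $K_0\subset K_1\subset\inte K$. Split the orbit into maximal segments
in $B$ and single points outside $B$. Consider the first piece that is followed by a
point outside $K$; it exists because $z_\tau\notin G$. It must be a segment in $B$.
After relabelling, we have $z_0,\dots,z_n\in B$, $z_0\in K_1$ and
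$z_{n+1}\notin K\cup B$. Suppose that the conclusion fails for these segments along
a sequence $\rho\to0$.

Passing to a subsequence, $z_0$ and $z_{n+1}$ converge. The limit of $z_{n+1}$ lies
outside $\inte K\cup\{z_*\}$. Since $\inte K$ is invariant under $\Phi$, it follows
that $n\to\infty$. We may also assume that $z_j$ and $z_{n-j}$ converge for every
fixed $j$. The limits are a forward and a backward orbit of $\Phi$ in $B$. By (H3)
the forward orbit does not converge exponentially to $z_*$. Nor does the backward
one, for it would then lie in $K$, and $\lim z_{n+1}$ would lie in
$\inte K\cup\{z_*\}$.

Let $\tilde u_j$ denote either $u_j$ or $-u_{n-j}$. For small $r$ and $j\le n/2$,
(\ref{scalar}) gives
\begin{equation}
|\tilde u_{j+1}-\tilde u_j-a\tilde u_j^2|\le\frac a2\tilde u_j^2+C(\delta+\theta^j).
\label{ends}
\end{equation}
In the second case we used
$|\tilde u_{j+1}^2-\tilde u_j^2|\le2r|\tilde u_{j+1}-\tilde u_j|$. The limit
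sequences satisfy (\ref{ends}) with $\delta=0$.

Put $q=\theta^{1/4}$. A limit sequence cannot satisfy $|\tilde u_j|\le q^j$ for all
large $j$, since (H1) and the bound on $w_j$ would then give exponential convergence.
It cannot satisfy $\tilde u_j>q^j$ at a large $j$ either. In that case (\ref{ends})
would give $\tilde u_{j+1}\ge\tilde u_j+a\tilde u_j^2/4$ from then on, and the orbit
would leave $B$. Hence $\tilde u_{j_0}<-q^{j_0}$ for some $j_0$, which we may take
as large as we wish. The same inequality holds for our segments when $\rho$ is small.

Now $q^m\ge q\rho^{3/4}\gg\delta$, and we may assume $3ar\le1-q$. If
$\tilde u_j\le-q^j$ and $j_0\le j\le\min(m,n/2)$, then (\ref{ends}) gives
\[
\tilde u_{j+1}\le-\frac{1+q}2\,q^j+C(\delta+\theta^j)\le-q^{j+1}.
\]
If $n\le2m$, applying this to both sequences makes $u_{\lceil n/2\rceil}$ both
negative and positive. So $n>2m$, $u_m\le-q^m$ and $u_{n-m}\ge q^m$. Since
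$q^m>L\rho$ for small $\rho$, the conclusion holds after all, a contradiction.
\end{proof}

\section{The effect of noise}

\subsection{Scaling law}

Let $\Theta_\lambda(f)$ be the positive root of
$\Theta f+\sigma^2\Theta^2/2=\lambda$, and define
\begin{equation}
\fl S=\int_{-\infty}^{\infty}\Theta_\lambda(f(u))\,du
=\int_{-\infty}^{\infty}
\frac{2\lambda\,du}{P+au^2+\sqrt{(P+au^2)^2+2\lambda\sigma^2}} .
\label{action}
\end{equation}
We exclude the half-line $A=0$, $p\le0$, on which $S=\infty$.

\begin{theorem}\label{main}
Assume (H1)--(H4). As $(p,A)\to(0,0)$, with no relation imposed between $p$ and $A$,
\[
\frac{\ln\tau_M}{S}\to1,\qquad\mbox{and}\qquad
\frac{\ln\tau}{S}\to1\quad\mbox{in probability}.
\]
\end{theorem}

For $\sigma>0$, a change of variable gives
\[
\fl S=\frac{(2\lambda)^{3/4}}{\sqrt{a\sigma}}\,
\Psi\!\left(\frac{P}{\sigma\sqrt{2\lambda}}\right),\qquad
\Psi(s)=\int_{-\infty}^\infty\Big[\sqrt{(s+v^2)^2+1}-s-v^2\Big]dv .
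\]
Integration by parts gives
$\Psi(0)=\frac43\int_0^\infty(1+v^4)^{-1/2}dv=\Gamma(1/4)^2/(3\sqrt\pi)$. The
behaviour as $s\to\pm\infty$ follows by dominated convergence after rescaling $v$.
Thus
\begin{equation}
\ln\tau_M\sim\left\{
\begin{array}{ll}
\displaystyle\frac{\pi\lambda}{\sqrt{aP}}, & P\gg\sigma,\\[3mm]
\displaystyle\frac{\Gamma(1/4)^2(2\lambda)^{3/4}}{3\sqrt{\pi a\sigma}}, &
|P|\ll\sigma,\\[3mm]
\displaystyle\frac{8|P|^{3/2}}{3\sqrt a\,\sigma^2}, & -P\gg\sigma .
\end{array}\right.
\label{regimes}
\end{equation}

The first line is the known law of \cite{goy83,goy85}, and the third has the
classical Kramers form \cite{fw}. The second line and the crossover function $\Psi$
are new. Noise matters as soon as $\sigma$ is comparable to $|P|$, whereas the mean
crossing time responds only when $\sigma$ reaches $|P|^{3/4}$. By (\ref{action}), $S$
is strictly decreasing in $\sigma$.

\subsection{Proof of Theorem \ref{main}}

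{\it Discretising the action.} Put $(P,\sigma,f)=\rho^2(\hat P,\hat\sigma,\hat f)$
and $u=\rho\hat u$, so that $|\hat P|+\hat\sigma=1$. On the arcs $\hat P\ge0$ and
$\hat P\le0$ we write $\Theta_\lambda\,du$, respectively, as
\[
\frac1\rho\,\frac{2\lambda\,d\hat u}{\hat f+(\hat f^2+2\lambda\hat\sigma^2)^{1/2}}
\qquad\mbox{and}\qquad
\frac{\rho^3}{\sigma^2}\,[(\hat f^2+2\lambda\hat\sigma^2)^{1/2}-\hat f]\,d\hat u .
\]
On each closed arc the rescaled integrand is jointly continuous, also under small
changes of $\hat f$ and $\lambda$. It is uniformly $O(\hat u^{-2})$ and has a
positive integral. As $\sigma\le\rho^2$, we get
\begin{equation}
c/\rho\le S,\qquad \sigma^2S\le C\rho^3 .\label{size}
\end{equation}

Fix a small $\eta>0$. Choose in turn a large $L\ge1/\eta$, a small $\chi>0$ and a
large integer $N$, all independent of $p$ and $A$. Divide $(-L\rho,L\rho]$ into cells
$I_i=(l_{i-1},l_i]$, $1\le i\le N$, of width $h=2L\rho/N$, and put
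$f_i^\pm=f(l_i)\pm\chi\rho^2$. By the continuity just noted, the choices can be made
so that $f$ varies by at most $\chi\rho^2/2$ on each cell and
\begin{equation}
h\sum_i\Theta_{\lambda-\chi}(f_i^+)\ge(1-\eta)S,\qquad
h\sum_i\Theta_\lambda(f_i^-)\le(1+\eta)S .\label{riemann}
\end{equation}
From now on $\rho$ is small in terms of these choices. For $|u|=O(\rho)$, the error
$|u|^3+\delta|u|+\delta^2$ is $o(\rho^2)$.

Fernique's theorem \cite{bogachev} states that $\Pr(\|\xi_0\|>t)\le Ce^{-ct^2}$. By
(\ref{size}), $\delta^2/\sigma^2\ge c\rho^{-1/3}S$. Hence
\begin{equation}
\Pr(\mbox{a given step is not quiet})\le e^{-3S}.\label{quiet}
\end{equation}

\medskip\noindent{\it Lower bound.} Take the segment given by Lemma \ref{cross} and
relabel it $z_0,\dots,z_n$. Let $t_i$ be the first time after $m$ at which $u_j>l_i$.
Let $s_i-1$ be the last time before $t_i$ at which $u_j\le l_{i-1}$. Then
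$u_j\in I_i$ for $s_i\le j<t_i$, so these time intervals are disjoint. By
(\ref{scalar}), $u_{s_i}\le l_{i-1}+C\delta$, and therefore
\begin{equation}
\sum_{s_i\le j<t_i}(f_i^++\sigma\zeta_j)\ge h-C\delta\ge(1-\eta)h,
\qquad1\le i\le N.\label{sums}
\end{equation}

For prescribed $s_i$ and $t_i$, this event involves only the noise. With
$\Theta_i=\Theta_{\lambda-\chi}(f_i^+)$ we have
$\E\exp[\Theta_i(f_i^++\sigma\zeta_j)]=e^{\lambda-\chi}$. Markov's inequality and
(\ref{riemann}) bound the probability of (\ref{sums}) by
$\exp[(\lambda-\chi)n-(1-\eta)^2S]$.

There are at most $(n+1)^{2N}$ choices of the times. The master must start the
segment in $V_n$, and it is stationary and independent of the noise. Summing over
the starting time and the length of the segment,
\[
\fl\Pr(\tau\le t)\le te^{-3S}+te^{-(1-\eta)^2S}
\sum_n\mu(V_n)(n+1)^{2N}e^{(\lambda-\chi)n}.
\]
The series converges by (H1). Hence $\Pr(\tau\le e^{(1-3\eta)S})\to0$, which gives
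both lower bounds.

\medskip\noindent{\it Upper bound: one attempt.} We construct an integer $n$ and an
event $\mathcal E$, depending only on $\xi_0,\dots,\xi_{n-1}$, with the following
property. If $z_0\in G$, $x_0\in V_n$ and $\mathcal E$ occurs, then $\tau\le n$.

Suppose that $x_0\in V_n$, that the steps are quiet, and that $z_0,\dots,z_n\in G$.
There is a $k$, independent of $n$ and of small $\rho$, such that $z_j\in B$ and
$|u_j|\le r/2$ for $k\le j\le n-k$. Otherwise a limit with $\rho\to0$ and
$j,n-j\to\infty$ would give an orbit that contradicts (H4). For $k+m\le j\le n-k-m$,
Lemma \ref{red} then gives
\[
\fl u_{j+1}\ge F^-(u_j)+\sigma\zeta_j,\qquad
F^-(u)=u+f(u)-C(|u|^3+\delta|u|+\delta^2).
\]
The function $F^-$ is increasing on $[-r,r]$, since $r$ is small.

Put $\Theta_i=\Theta_\lambda(f_i^-)$ and
$v_i=f_i^-+\sigma^2\Theta_i=[(f_i^-)^2+2\lambda\sigma^2]^{1/2}$. Then $v_i>0$ and
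$v_i=O(\rho^2)$. We define a barrier $\beta_j$ and pushes $c_j$ in three phases,
starting from $\beta_0=-3r/4$.
\begin{enumerate}
\item While $\beta_j<-L\rho$, set $\beta_{j+1}=\beta_j+a\beta_j^2/4$ and $c_j=0$.
\item For $i=1,\dots,N$ in turn, make $n_i=\lceil h/v_i\rceil$ steps with
$\beta_{j+1}=\beta_j+v_i$ and $c_j=\sigma^2\Theta_i$.
\item Use the rule of phase (i) again, until the first index $n'$ with
$\beta_{n'}\ge3r/4$.
\end{enumerate}
Set $n=n'+2k+2m$. We claim that
\begin{equation}
F^-(\beta_j+M)\ge\beta_{j+1}-c_j+M\qquad\mbox{whenever }|M|\le\delta .
\label{barrier}
\end{equation}
In phases (i) and (iii) this holds because $|\beta_j|\ge L\rho$ and $L$ is large.
In phase (ii), $\beta_j+M$ is within $o(\rho)$ of the current cell $I_i$. There
$F^-(u)-u\ge f_i^-=v_i-c_j$, which proves the claim.

Let $M_j=\sum_{i<j}(\sigma\zeta_{k+m+i}-c_i)$. Let $\mathcal E$ be the event that
all $n$ steps are quiet and $\max_{j\le n'}|M_j|\le\delta$. On $\mathcal E$,
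induction with (\ref{barrier}) gives $u_{k+m+j}\ge\beta_j+M_j$. At $j=n'$ this
exceeds $r/2$, a contradiction. So $\tau\le n$, as required.

We now estimate the cost of $\mathcal E$. Put
$\mathcal I=\sum_in_i\sigma^2\Theta_i^2/2$. The identity
$\lambda+\sigma^2\Theta_i^2/2=v_i\Theta_i$ and (\ref{riemann}) give
\[
\lambda\sum_in_i+\mathcal I=\sum_in_iv_i\Theta_i\le(1+2\eta)S .
\]
In phases (i) and (iii), $1/\beta_j$ changes by at least $a/8$ per step, so these
phases last at most $C/(L\rho)$ steps. Also $k+m=o(S)$. By (\ref{size}),
\begin{equation}
\lambda n+\mathcal I\le(1+C\eta)S,\label{cost}
\end{equation}
with $C$ independent of $\eta$. In particular $\sigma^2n\le C\rho^3=o(\delta^2)$.

If $\sigma=0$, then $\mathcal E$ is certain. Otherwise, change the law of the
$\zeta$'s so that $\sigma\zeta_{k+m+j}$ has mean $c_j$. Under the new law,
Kolmogorov's inequality gives $\max|M_j|\le\delta$ with probability $1-o(1)$. The
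logarithm of the density of the new law with respect to the old one is then
$\mathcal I$ plus a centred Gaussian variable. It is therefore at most $\mathcal I$
with probability at least $1/2$. Using (\ref{quiet}), we find under the original law
\[
\Pr(\mathcal E)\ge\frac13e^{-\mathcal I}-ne^{-3S}\ge\frac14e^{-\mathcal I}.
\]

\medskip\noindent{\it Upper bound: repeated attempts.} Let $T_1<T_2<\dots$ be the
positive times at which the master is in $V=V_n$. Let $R$ be the first return time
to $V$, and $T_V$ the return map, which preserves $\mu|_V$. Almost every point
enters $V$, so Kac's formula
$\int\phi\,d\mu=\int_V\sum_{j<R}\phi\circ T^j\,d\mu$ holds for all $\phi\ge0$. With
the Cauchy--Schwarz inequality it gives
\[
\fl H_n=\int_V\frac{R(R+1)}2\,d\mu,\qquad
\E(T_{i+1}-T_i)=\int_VR\cdot(R\circ T_V^i)\,d\mu\le\int_VR^2d\mu\le2H_n .
\]
Thus $\E T_i\le2iH_n$.

Attempts that start at $T_1,T_{1+n},T_{1+2n},\dots$ use disjoint blocks of noise.
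Given the master, the corresponding copies of $\mathcal E$ are independent and have
probability $\Pr(\mathcal E)$. Therefore
\[
\tau_M\le n+2nH_n/\Pr(\mathcal E)\le e^{\lambda n+\mathcal I+o(n)} .
\]
By (\ref{cost}), $\ln\tau_M\le(1+C\eta)S$. Markov's inequality gives the upper bound
in probability. Since $\eta$ is arbitrary, the theorem is proved. \hfill$\square$

\subsection{Two examples}

Let the master be $x_{n+1}=2x_n$ mod $2\pi$, with normalised Lebesgue measure and
$x_*=0$. Then (H1) holds with $\lambda=\ln2$. Let the $\xi_n$ be standard normal.

The first example is the standard map of \cite{goy83}, with noise added:
\[
y_{n+1}=(0.6+p)y_n+y_n^2+0.04\cos x_n+A\xi_n .
\]
Here $y_*=0.2$, $a=D=1$ and $b=0.2$. In terms of $u=y-0.2$, the map $\Phi$ is
$u'=u+u^2-0.04(1-\cos x)$. Take $K=\{-0.5\le u\le0\}$ and $G=\{-0.7\le u\le0.8\}$.
On $K$ we have $-0.33\le u'\le0$, with $u'=0$ only at $z_*$.

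The rest of (H3) follows from $u'\le u+Cu^2$ near $z_*$. If $u<0$, then
$|u'|\ge|u|(1-C|u|)$. If $u'>0$, then $u\ge u'/(1+C|u|)>0$. When $\sum|u_j|$ is
finite, the products of these factors have positive limits. So neither a forward
orbit with $u<0$ nor a backward orbit with $u>0$ can converge exponentially to $z_*$.
Finally, (H4) holds because over $x=0$ we have $u'>u$ unless $u=0$.

At $p=0$, Theorem \ref{main} therefore gives
\[
\ln\tau_M\sim\frac{\Gamma(1/4)^2(2\ln2)^{3/4}}{3\sqrt\pi}\,A^{-1/2},
\]
so the $A^{-2/3}$ law fails for this map. For a fixed small $p<0$ the theorem gives
$\ln\tau_M\le C/A^2$. This excludes the double exponential law, in agreement with
weak-noise theory \cite{fw}.

In the second example the escape leads to complete synchronisation. Let the
synchronisation error $e_n$ obey
\[
e_{n+1}=(3-\cos x_n-p)\frac{e_n^2}{1+e_n^2}+A\xi_n ,
\]
so that $e=0$ is attracting when $A=0$. For a tolerance $\Delta\in(0,1)$, take
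$u=1-e$, $K=\{1\le e\le5\}$ and $G=\{\Delta\le e\le6\}$. On $K$ we have $1\le e'<4$,
with $e'=1$ only at $(x,e)=(0,1)$. Over $x=0$ we have $e'-e=-e(e-1)^2/(1+e^2)$. The
preceding verification applies, with $a=b=1/2$ and $D=1$.

Leaving $G$ through $e>6$ requires a step that is not quiet. By (\ref{quiet}), with
probability tending to one no such step occurs before $\tau$. So the time needed to
reach $e<\Delta$ obeys the law in probability of Theorem \ref{main}.

\subsection{Bounds for the Colpitts circuit}

We return to (\ref{master}) and (\ref{slave}), without assuming (H1)--(H4). Fix a
tolerance $0<\Delta\le1$ and a window $t_w\ge2$. Let $\tau_\Delta$ be the first time
$t\ge t_w$ such that $|y-x|\le\Delta$ throughout $[t-t_w,t]$.

\begin{theorem}\label{colp}
Let $1\le Q<2$, $3/4\le\alpha<1$, $g>0$ and $0<\varepsilon_0\le\varepsilon\le1$. Fix
$y(0)$ and any bounded master trajectory.
\begin{enumerate}
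\item There is a $C$, independent of $\varepsilon$ and $A$, such that
$\E\tau_\Delta\le\exp(C/A^2)$ for $0<A\le1$.
\item There is a $C_1$, independent of $\varepsilon$, $A$, $\Delta$ and $t_w$, such
that for $A\ge C_1\Delta$
\[
\E\tau_\Delta\ge\frac1{30}\exp\left(\frac{t_wA^2}{2C_1^2\Delta^2}\right).
\]
\end{enumerate}
\end{theorem}

We need a bound on the slave that survives both the exponential nonlinearity and the
noise. Boundedness of the single noise-free oscillator was studied with a quadratic
Lyapunov function in \cite{vasiljevic}. We use instead the positivity of an impulse
response.

\begin{lemma}\label{diss}
Under the assumptions of Theorem \ref{colp}, the slave exists for all time and,
uniformly in $\varepsilon$,
\[
|y(t)|\le C\Big(e^{-ct}|y(0)|+1+A\sup_{s\le t}|W(s)|\Big).
\]
\end{lemma}

\begin{proof}
Put $\bar\alpha=1-\alpha$, ${\bf v}=\kappa(-\alpha,\bar\alpha,0)$ and
${\bf e}=(0,1,0)$. The slave is
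\[
dy=[\Lambda y+{\bf v}(e^{-y_2}-1)+\varepsilon x_2{\bf e}]\,dt+A{\bf e}\,dW,
\]
where the constant matrix $\Lambda$ has characteristic polynomial
\[
\Pi(s)=s^3+(\varepsilon+Q^{-1})s^2+(1+\varepsilon Q^{-1})s+\varepsilon/2 .
\]
On the real line $\Pi'\ge1-(\varepsilon^2-\varepsilon Q^{-1}+Q^{-2})/3\ge2/3$. Also
$\Pi(-\varepsilon)<0<\Pi(0)$. So $\Pi$ has exactly one real root $-s_0$, and
$0<s_0<\varepsilon$. Moreover,
\[
\fl\Pi\Big(-\frac{\varepsilon+Q^{-1}}3\Big)=(\varepsilon-2Q^{-1})
\left[\frac{(\varepsilon+Q^{-1})(2\varepsilon-Q^{-1})}{27}+\frac16\right]<0 .
\]
Hence $\Pi(s-s_0)=s(s^2+m_1s+m_0)$, where $m_1=\varepsilon+Q^{-1}-3s_0>0$ and
$0<m_0=\Pi'(-s_0)\le\Pi'(0)\le2$. It follows that
$\|e^{\Lambda t}\|\le Ce^{-s_0t}$. By continuity, this bound and the lower bounds
below are uniform in $\varepsilon\in[\varepsilon_0,1]$.

Write the second component of $e^{\Lambda t}{\bf v}$ as $\kappa e^{-s_0t}H(t)$. Its
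Laplace transform is $\kappa[1/2+\bar\alpha s(s+Q^{-1})]/\Pi(s)$. Therefore
\[
\fl\ddot H+m_1\dot H+m_0(H-H_\infty)=0,\qquad H(0)=\bar\alpha,\qquad
\dot H(0)=\bar\alpha(s_0-\varepsilon),
\]
where $m_0H_\infty=1/2-\bar\alpha s_0(Q^{-1}-s_0)\ge7/16$. The energy
$\dot H^2+m_0(H-H_\infty)^2$ does not increase. Its initial value is at most
\[
m_0H_\infty^2+\bar\alpha(3\bar\alpha-7/8)\le m_0H_\infty^2-\bar\alpha/8 .
\]
Thus $H(t)\ge c>0$ for all $t\ge0$.

Fix $t_1$. On $[0,t_1]$, variation of constants gives
\[
y(t)=Z(t)+\int_0^te^{\Lambda(t-s)}{\bf v}\,e^{-y_2(s)}ds .
\]
Integrating the noise term by parts, we find
$|Z|\le\bar Z:=C(e^{-s_0t}|y(0)|+1+A\sup_{[0,t_1]}|W|)$. Put
$Y(t)=\int_0^te^{-s_0(t-s)}e^{-y_2(s)}ds$. The positivity of $H$ gives
$y_2\ge cY-\bar Z$, and so
\[
\dot Y\le-s_0Y+\exp(\bar Z-cY).
\]
Since $d\bar Z/dt\ge-s_0\bar Z$, the function $\bar Z/c+1/s_0$ is a supersolution.
It therefore bounds $Y$, and $|y|\le\bar Z+CY\le C\bar Z$. This also excludes
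blow-up.
\end{proof}

\noindent{\it Proof of Theorem \ref{colp}.} (i) By Lemma \ref{diss}, there is a
$t_1$ such that, given the past, $|y(t+t_1)|$ has mean at most $|y(t)|/2+C$. Hence
the process sampled at multiples of $t_1$ enters a fixed large ball in mean time at
most $C(1+|y(0)|)$.

Start in that ball and reset the time to zero. Define
\[
\hat y_2(t)=x_2(t)+[y_2(0)-x_2(0)]\max(1-t,0),
\]
and let $\hat y_1,\hat y_3$ solve the first and third slave equations with this input
and the same initial values as $y$. For $t\ge1$, the errors $e_i=\hat y_i-x_i$ obey
$\dot e_1=\kappa e_3$ and $\dot e_3=-e_1/(2\kappa)-e_3/Q$. This is a stable response
subsystem in the sense of \cite{pecora}. So there is a fixed multiple $t_2$ of $t_1$
such that $|\hat y-x|\le\Delta/2$ on $[t_2-t_w,t_2]$.

The path $\hat y$ solves the slave equations with $AW$ replaced by a function
$\hat W$, with $\hat W(0)=0$ and a uniformly bounded derivative. By Gronwall's
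inequality, there is an $\eta_0>0$ such that $\sup|AW-\hat W|\le\eta_0$ implies
$|y-\hat y|\le\Delta/2$ on $[0,t_2]$. The Cameron--Martin inequality for symmetric
sets \cite{bogachev} bounds the probability of this event from below by
\[
\fl\exp\left(-\frac1{2A^2}\int_0^{t_2}(d\hat W/dt)^2dt\right)
\Pr\Big(\sup_{[0,t_2]}|W|\le\eta_0/A\Big)\ge e^{-C/A^2}.
\]
By Lemma \ref{diss}, one such attempt together with the next return to the ball has
bounded conditional mean duration. The number of attempts is dominated by a geometric
variable of mean $e^{C/A^2}$, and (i) follows.

(ii) While $|y-x|\le\Delta$, the drift of $y_2-x_2$ is at most $C\Delta$. On any such
interval of length $\vartheta\le1$, the increment of $AW$ therefore has modulus at
most $C_2\Delta$. Take $C_1=3C_2$ and $\vartheta=(C_1\Delta/A)^2$. For a given
interval this event has probability at most $2/(3\sqrt{2\pi})<e^{-1}$.

A synchronised window contains at least $t_w/\vartheta-2$ consecutive intervals of
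the grid $\vartheta\mathbb{Z}$, and at least one. Their increments are independent,
so $\Pr(\tau_\Delta\le t)\le(t/\vartheta)e^{2-t_w/\vartheta}$. Choosing $t$ to make
this bound equal to $1/2$, we get
$\E\tau_\Delta\ge(\vartheta/4)e^{t_w/\vartheta-2}$. Since
$\vartheta e^{t_w/(2\vartheta)}\ge1$ and $4e^2<30$, (ii) follows. \hfill$\square$

\section{Conclusions}

We obtained the lifetime of the super persistent transient created by an
unstable-unstable pair bifurcation in a noisy master-slave system. To leading order
its logarithm is the action (\ref{action}), whatever the relative size of the noise
and the distance to the bifurcation. The action depends only on the instability of
one periodic orbit of the master and on three local coefficients of the slave. Its
critical noise exponent is $1/2$, because escape uses rare fast crossings of the
channel.

These results separate two effects of noise. Under (H1)--(H4), weak noise lowers the
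exponent of the lifetime, and without noise $\gamma=1/2$. So neither the value
$\gamma=1$ nor the lengthening reported in \cite{bonetti} can be an asymptotic
property of this mechanism. On the other hand, noise that is large compared with the
tolerance delays synchronisation, by Theorem \ref{colp}(ii). This is a plausible
explanation of that lengthening, which was seen at amplitudes comparable to the
tolerance $10^{-4}$, although with a time-averaged criterion. By Theorem
\ref{colp}(i), at any fixed $0<A\le1$ the mean time $\E\tau_\Delta$ of the circuit
cannot diverge at any critical coupling in $(0,1]$.

Two questions remain open. One is whether the Colpitts pair satisfies (H1)--(H4) at
some coupling, which would probably require a computer-assisted study of its
attractor. The other is the prefactor of $e^S$ in the mean lifetime.

\end{document}
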